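# A short proof of Walker's Harbourne–Huneke bound for tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker proved that the containments $P^{(D(r-1)+1)}\subseteq P^r$ for monomial primes pass from normal affine semigroup rings to their tensor products. His proof and its later generalizations go through a multinomial expansion of symbolic powers. We give a half-page proof from the definitions that avoids the expansion. It works for arbitrary primes in arbitrary commutative algebras over a field.

## 1. Introduction

Rings are commutative with identity, $k$ is any field, and tensor products are over $k$. For a proper ideal $I$ of a ring $A$, put

$$I^{(N)}=\{f\in A:\ uf\in I^N\text{ for some }u\in A\text{ that is a nonzerodivisor on }A/I\}.$$

For Noetherian $A$ this is the definition used in [1]. If $P$ is prime, then $P^{(N)}$ is the kernel of $A\to A_P/P^NA_P$.

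The main theorem of [1] is the following.

**Theorem 1** (Walker [1, Theorem 1.2]). *Let $R_1,\dots,R_n$ be normal affine semigroup rings over $k$. Suppose that for each $i$ there is an integer $D_i>0$ such that $P^{(D_i(r-1)+1)}\subseteq P^r$ for all $r>0$ and all monomial primes $P\subset R_i$. Put $D=\max_i D_i$. Then*

$$Q^{(D(r-1)+1)}\subseteq Q^r$$

*for all $r>0$ and all monomial primes $Q$ of $R=R_1\otimes\cdots\otimes R_n$.*

### Previous proofs

The approaches I know all write $Q=\sum_i P_iR$ and establish

$$Q^{(N)}\subseteq\sum_{N_1+\cdots+N_n=N}P_1^{(N_1)}\cdots P_n^{(N_n)}R. \tag{$*$}$$

The theorem then follows by estimating each summand. Most of the work lies in $(*)$.

- Walker's original proof [1] reduces to full-dimensional cones and uses Hilbert bases. It writes symbolic powers as saturations, using that the relevant embedded primes are monomial. It also needs a faithfully flat base change result for symbolic powers.
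- Walker [2, Theorem 2.8 and Corollary 2.9] proves equality in $(*)$, and deduces the containment, for primes in affine domains over an algebraically closed field. For $n=2$ he computes the successive quotients of the ideals on the right of $(*)$, shows that they are torsion-free over $R/Q$, and bounds associated primes. He then inducts on $n$ using flat base change.
- Hà, Nguyen, Trung and Trung [3, Theorem 3.4] prove the binomial expansion over any field when the algebras and their tensor product are Noetherian, with symbolic powers defined by minimal primes. They combine the same successive quotients with a description of the associated primes of a tensor product.
- Hà, Jayanthan, Kumar and Nguyen [4, Theorems 3.7 and 4.1] cover both definitions of symbolic powers. They prove a series of intersection and colon identities for binomial sums, and then identify symbolic powers with saturations by studying associated primes of powers.

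### What is new

The contribution of this note is a proof that bypasses $(*)$. Given $f\notin Q^r$, we write down one $Q$-primary ideal that contains $Q^{D(r-1)+1}$ and misses $f$. This ideal is a sum of $n$ ideals, one from each factor, so its quotient ring is just a tensor product.

The proof uses a vector space basis, the pigeonhole principle, and the exactness of localization and of $\otimes_k$. It needs no convex geometry, associated primes, base change for symbolic powers, or identities for binomial sums. It gives the following statement, which has no finiteness or normality hypothesis.

**Theorem 2.** *Let $R_1,\dots,R_n$ be $k$-algebras with prime ideals $P_i\subset R_i$. Put $R=R_1\otimes\cdots\otimes R_n$ and $Q=\sum_iP_iR$. Let $D,r\ge1$ be integers, and suppose that*

$$P_i^{(Da+1)}\subseteq P_i^{a+1}\qquad\text{for all } i\text{ and all }0\le a<r.$$

*Then $Q^{(D(r-1)+1)}\subseteq Q^r$.*

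This also contains the prime-by-prime form of Theorem 1 given in [1, Theorem 4.1], and [2, Corollary 2.9(2)]. In the Noetherian case it can be deduced from [4], so the novelty claimed is the proof.

Section 2 is the entire proof of Theorems 1 and 2, and it uses none of the cited results. Section 3 is independent of it and gives short proofs of the two other results announced in the introduction of [1].

## 2. The proof

**Proof of Theorem 2.** Let $f\in R\setminus Q^r$, and let $u\in R$ be a nonzerodivisor on $R/Q$. We must show that $uf\notin Q^{D(r-1)+1}$.

Choose a $k$-basis of each $R_i$ by extending a basis of $P_i^r$ successively to $P_i^{r-1},\dots,P_i,R_i$. The products of one basis element from each $R_i$ form a basis of $R$. Since $f\notin Q^r$, some basis product $e=e_1\cdots e_n$ occurring in $f$ lies outside $Q^r$. Let $a_i\ge0$ be the largest integer with $e_i\in P_i^{a_i}$. Since $e\notin Q^r$, these integers exist and $\sum_i a_i\le r-1$. Put

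$$J=\sum_iP_i^{(Da_i+1)}R.$$

*(a) $f\notin J$.* By hypothesis, $J\subseteq\sum_iP_i^{a_i+1}R$. The latter ideal is spanned by the basis products whose $i$-th factor lies in $P_i^{a_i+1}$ for some $i$. The product $e$ occurs in $f$ and is not one of these.

*(b) $Q^{D(r-1)+1}\subseteq J$.* We have $D(r-1)+1>\sum_iDa_i$. So a product of $D(r-1)+1$ elements of $P_1\cup\dots\cup P_n$ has, for some $i$, at least $Da_i+1$ factors from $P_i$.

*(c) $u$ acts injectively on $R/J$.* Put $L_i=(R_i/P_i^{Da_i+1})_{P_i}$. Since $\otimes_k$ is exact,

$$R/J=\bigotimes_iR_i/P_i^{(Da_i+1)}\ \hookrightarrow\ L:=\bigotimes_iL_i.$$

The powers of $P_i$ give $L_i$ a finite filtration whose quotients are vector spaces over $K_i=\operatorname{Frac}(R_i/P_i)$. Filtering one tensor factor at a time gives a finite filtration of the $R$-module $L$ whose quotients are direct sums of copies of $K=\bigotimes_iK_i$. The ring $K$ is a localization of $R/Q=\bigotimes_iR_i/P_i$, so $u$ acts injectively on $K$. Hence it acts injectively on $L$, and therefore on $R/J$.

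By (a) and (c), $uf\notin J$. By (b), $uf\notin Q^{D(r-1)+1}$. ∎

**Proof of Theorem 1.** Put $P_i=Q\cap R_i$. This prime is monomial, because $Q$ contains every monomial occurring in any of its elements. Each monomial of $Q$ is a product $m_1\cdots m_n$ of monomials $m_i\in R_i$, and some $m_i$ lies in $P_i$ because $Q$ is prime. Thus $Q=\sum_iP_iR$. For every $a\ge0$ we have

$$P_i^{(Da+1)}\subseteq P_i^{(D_ia+1)}\subseteq P_i^{a+1},$$

so Theorem 2 applies. ∎

**Sources of the ideas.** The choice of the $a_i$ reflects the identity

$$Q^r=\bigcap_{a_1+\cdots+a_n=r-1}\big(P_1^{a_1+1}R+\cdots+P_n^{a_n+1}R\big).$$

This is an analogue of the parametric decomposition of Heinzer, Ratliff and Shah for regular sequences [6, Theorem 2.4]. Bases adapted to chains of ideals also appear in [2, 3]. The pigeonhole inclusion is used to find associated primes in [7, §3] and to prove non-containments in [8, §2]. For Noetherian $R$, step (c) is a known fact about tensor products; compare [3, Theorem 2.5]. The simplification comes from decomposing the ordinary power as an intersection, which removes any need to describe $Q^{(N)}$.

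## 3. The two companion results

### Ideals of pure height one

**Proposition 3** ([1, Lemma 1.1]). *Let $A$ be a Noetherian normal domain whose class group is annihilated by an integer $D>0$. Let $\mathfrak q$ be an ideal of pure height one. Then, for all $r\ge1$ and $s\ge0$,*

$$\mathfrak q^{(D(r-1)+s)}=(\mathfrak q^{(D)})^{r-1}\mathfrak q^{(s)}\qquad\text{and}\qquad \mathfrak q^{(D(r-1)+1)}\subseteq\mathfrak q^r.$$

*Proof.* The ideal $\mathfrak q^{(D)}$ is the divisorial ideal with divisor $D\cdot\operatorname{div}(\mathfrak q)$. Its class is trivial, so $\mathfrak q^{(D)}=gA$ for some nonzero $g\in\mathfrak q$. Let $W$ be the set of nonzerodivisors on $A/\mathfrak q$. Then $\mathfrak q^DA_W=gA_W$.

Every element of $\mathfrak q^{(D+s)}\subseteq gA$ has the form $gh$ with $h\in A$. Such an element $gh$ lies in $\mathfrak q^{D+s}A_W=g\,\mathfrak q^sA_W$ exactly when $h\in\mathfrak q^{(s)}$. Thus $\mathfrak q^{(D+s)}=g\,\mathfrak q^{(s)}$. Iterating gives the equality, and taking $s=1$ gives the containment. ∎

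### Veronese rings and hypersurfaces

Fix $D\ge1$. Let $S=k[x_1,\dots,x_n]$, let $V_D\subseteq S$ be the $D$-th Veronese subring, and let $H_D=S[z]/(z^D-x_1\cdots x_n)$.

**Proposition 4** ([1, Theorems 1.3, 5.2 and 5.4]). *Let $P$ be a monomial prime of $S$, $V_D$ or $H_D$. Then $P^{(E)}\subseteq P^{\lceil E/D\rceil}$ for all $E\ge1$. In particular, $P^{(D(r-1)+1)}\subseteq P^r$ for all $r\ge1$. Moreover:*

1. *In $V_D$, the exponent $\lceil E/D\rceil$ is optimal when $P$ is nonzero and nonmaximal.*
2. *In $H_D$, if $P$ has height $j\ge1$ and $c=\min(j,D)$, then $P^{(E)}\subseteq P^{\lceil cE/D\rceil}$.*

The statement of [1, Theorem 1.3] says "monomial ideal", but its proof treats monomial primes. A restriction is necessary: for $D=1$ and $I=(x_1x_2,x_1x_3,x_2x_3)$, we have $x_1x_2x_3\in I^{(2)}\setminus I^2$. The idea of weighting monomials in the proof below comes from Walker [5].

*Proof.* We may assume $P\ne0$. For $1\le j\le n$, write $\mathfrak p=(x_1,\dots,x_j)S$. The order of a polynomial in $x_1,\dots,x_j$ is additive on products, so $\mathfrak p^{(t)}=\mathfrak p^t$ for all $t$. This settles the case of $S$.

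*The ring $V_D$.* Number the variables so that $x_i^D\in P$ exactly when $i\le j$. For a monomial $m\in V_D$, the power $m^D$ is a product of the elements $x_i^D$. Hence $m\in P$ exactly when $m\in\mathfrak p$. It follows that $P=\mathfrak p\cap V_D$ and $P^{(E)}\subseteq\mathfrak p^E\cap V_D$.

Cut a monomial of $\mathfrak p^E\cap V_D$ into blocks of degree $D$. At least $\lceil E/D\rceil$ blocks involve one of $x_1,\dots,x_j$, and these blocks lie in $P$. This proves the containment.

If $P$ is nonmaximal, then $j<n$, and the identity $x_n^{D(D-1)}x_1^D=(x_1x_n^{D-1})^D$ shows that $x_1^D\in P^{(D)}$. For $t=\lceil E/D\rceil$ we get $x_1^{Dt}\in P^{(E)}$, whereas $x_1^{Dt}\notin P^{t+1}$ by degree. This proves (1).

*The ring $H_D=\bigoplus_{0\le\ell<D}Sz^\ell$.* By the defining relation, $P$ contains $z$ and some $x_i$. After renumbering, $P=(z,x_1,\dots,x_j)$, which has height $j$. Give $z$ weight $c$, give $x_1,\dots,x_j$ weight $D$, and give the other variables weight $0$. Let $J$ be the $k$-span of the monomials $z^\ell x^\alpha$ with $\ell<D$ and weight at least $cE$.

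Replacing $z^D$ by $x_1\cdots x_n$ does not lower weight, so $J$ is an ideal. The listed generators of $P$ have weights between $c$ and $D$, so

$$P^E\subseteq J\subseteq P^{\lceil cE/D\rceil}.$$

Suppose that $uf\in P^E$ with $u\notin P$. Write $u=u_0-zv$ with $u_0\in S\setminus\mathfrak p$ and $v\in H_D$. Modulo $J$ we have $u_0f\equiv zvf$, and hence $u_0^Ef\equiv(zv)^Ef\equiv0$. As an $S$-module, $H_D/J$ is a direct sum of modules $S/\mathfrak p^t$, on which $u_0$ acts injectively. Therefore $f\in J$. This proves (2), which implies the first assertion for $H_D$ because $c\ge1$. ∎

## References

[1] R. M. Walker, *Uniform Harbourne–Huneke bounds via flat extensions*, arXiv:1608.02320.

[2] R. M. Walker, *Uniform symbolic topologies via multinomial expansions*, Proc. Amer. Math. Soc. **146** (2018), 3735–3746; arXiv:1703.04530.

[3] H. T. Hà, H. D. Nguyen, N. V. Trung and T. N. Trung, *Symbolic powers of sums of ideals*, Math. Z. **294** (2020), 1499–1520; arXiv:1702.01766.

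[4] H. T. Hà, A. V. Jayanthan, A. Kumar and H. D. Nguyen, *Binomial expansion for saturated and symbolic powers of sums of ideals*, arXiv:2112.09338.

[5] R. M. Walker, *Uniform symbolic topologies in normal toric rings*, arXiv:1706.06576.

[6] W. Heinzer, L. J. Ratliff, Jr. and K. Shah, *Parametric decomposition of monomial ideals (I)*, Houston J. Math. **21** (1995), 29–52.

[7] I. Swanson and R. M. Walker, *Tensor-multinomial sums of ideals: primary decompositions and persistence of associated primes*, arXiv:1806.03545.

[8] D. V. Kien, H. D. Nguyen and L. M. Thuan, *A sharp bound for the resurgence of sums of ideals*, arXiv:2210.15606.
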